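# The relative dendroidal Rezk nerve via comma operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Carmona and Pratali proved that the ∞-operad generated by the relative dendroidal Rezk nerve of $(\mathcal O,\mathcal W)$ is the localization $\mathcal O[\mathcal W^{-1}]$. We give a simpler proof. The pointwise formula for Kan extensions writes the comparison map as a colimit of projections from comma operads to trees. Each projection is a reflective localization, and a colimit of localizations is a localization.

## 1. Introduction

### The theorem

Let $\mathrm{Op}$ be the ∞-category of small coloured ∞-operads. Write $\mathrm{Alg}(A,B)$ for the ∞-category of operad maps $A\to B$ and natural transformations; its core is $\mathrm{Map}(A,B)$.

Let $V$ be a collection of unary operations of $A$. A map $\ell\colon A\to B$ is a *localization at $V$* if, for every ∞-operad $P$, the functor
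$$\ell^*\colon \mathrm{Alg}(B,P)\to \mathrm{Alg}(A,P)$$
is fully faithful and its essential image consists of the maps that invert $V$.

Let $\Omega\subset \mathrm{Op}$ be the category of trees, and let $\eta$ be the tree with one edge and no vertices. The dendroidal Rezk nerve
$$N\colon \mathrm{Op}\to \mathrm{Fun}(\Omega^{\mathrm{op}},\mathcal S),\qquad (NA)_T=\mathrm{Map}(T,A),$$
is fully faithful and has a left adjoint $\mathbb O$ [CM, HM]. In particular, $\mathrm{Op}$ is cocomplete.

Fix an ∞-operad $\mathcal O$ and a wide subcategory $\mathcal W$ of its underlying ∞-category, that is, a subcategory containing all equivalences. Let
$$E(A)\subset \mathrm{Alg}(A,\mathcal O)$$
be the wide subcategory of transformations whose components lie in $\mathcal W$. The *relative dendroidal Rezk nerve* is
$$N(\mathcal O,\mathcal W)_T=|E(T)|,$$
where $|-|$ is groupoid completion. The inclusions of cores $\mathrm{Map}(T,\mathcal O)\subset E(T)$ give a map $N\mathcal O\to N(\mathcal O,\mathcal W)$.

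**Theorem** (Arakawa–Carmona–Pratali [ACP, §1.3]). *The induced map*
$$\lambda\colon\ \mathcal O\simeq \mathbb O N\mathcal O\longrightarrow \mathbb O N(\mathcal O,\mathcal W)$$
*is a localization at $\mathcal W$.*

### Previous proofs

For categories, the relative nerve is Rezk's classification diagram [Re]. The theorem for ∞-categories is due to Mazel-Gee [MG, Theorem 3.8]. Arakawa reproved and generalized it using marked simplicial sets [Ar], and Arakawa and Cnossen then gave a short model-independent proof [AC1]. Their later work on hammocks [AC2] takes the theorem as an input.

To my knowledge, the simplest previous argument is that of [AC1], and the only previous proof for operads is its adaptation in [ACP]. The operadic proof has four parts.

1. Construct a closed symmetric monoidal structure on relative ∞-operads.
2. Form a simplicial ∞-operad $L_\bullet(\mathcal O,\mathcal W)$ of chains of weak equivalences. Identify its colimit with $\mathbb ON(\mathcal O,\mathcal W)$ by interchanging the simplicial and dendroidal variables.
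3. Take a localization $\mathcal O[\mathcal W^{-1}]$ and show that every map $L_n(\mathcal O,\mathcal W)\to L_n(\mathcal O[\mathcal W^{-1}])$ is a localization. Deduce that a comparison map between spaces of cocones is a monomorphism.
4. Show by a separate argument that this monomorphism is surjective.

### What is new

For a tree $T$ and a map $y\colon T\to\mathcal O$, consider the *comma operad* $C_y$. A colour of $C_y$ is an edge $e$ of $T$ together with an arrow $c\to y(e)$ in $\mathcal W$. The new observation, Proposition 3 below, is that
$$\lambda\ \simeq\ \operatorname*{colim}_{(T,y)}\ \bigl(C_y\to T\bigr).$$
Each projection $C_y\to T$ is a deformation retraction, in the sense of natural transformations, and hence a localization. So the universal property of $\lambda$ can be read off directly.

This argument uses no category of relative operads, no tensor product and no simplicial resolution. It does not assume that $\mathcal O[\mathcal W^{-1}]$ exists, and it gives full faithfulness and the essential image in one step. No result of [ACP], [AC1] or [MG] is used.

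Several ideas are borrowed. Decomposing a colimit along comma categories is the device behind Quillen's Theorem A [Qu]. The operad $C_y$ is an analogue of the mapping path space and of the free fibration of [GHN]. The deformation in Lemma 2 is built from the commutative square that maps an arrow to the identity of its target. That square, and a related adjunction, also appear in [AC1] and [ACP].

## 2. Standard facts

Besides the adjunction $\mathbb O\dashv N$ in the statement, we use straightening [HTT, §3.2] and the following two facts.

**(A) Natural transformations of operad maps.** A transformation is invertible if and only if its components are. The functor $\mathrm{Alg}(A,-)$ preserves pullbacks. Every ∞-operad $B$ has an arrow operad $B^{[1]}$, with source and target maps $\mathrm{ev}_0,\mathrm{ev}_1\colon B^{[1]}\to B$, such that
$$\mathrm{Alg}(A,B^{[1]})\simeq \mathrm{Fun}([1],\mathrm{Alg}(A,B)).$$
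This equivalence is natural in $A$ and compatible with source and target. The appendix recalls the construction.

**(B) Kan extensions** [HTT, §4.3; Ci, §6.4]. Let $j\colon J\to I$ be a functor of small ∞-categories, and let $D$ be an $I$-indexed diagram in a cocomplete ∞-category. The left Kan extension $G$ of $Dj$ along $j$ satisfies
$$G(i)\simeq\operatorname*{colim}_{(a,\ ja\to i)\,\in\, j\downarrow i}D(ja),\qquad \operatorname*{colim}_I G\simeq\operatorname*{colim}_J Dj .$$
The colimit leg $G(i)\to\operatorname{colim}_J Dj$ is induced by the projection $j{\downarrow} i\to J$. The counit $\varepsilon\colon G\to D$ is induced at $i$ by the maps $D(ja)\to D(i)$. Its colimit is the canonical map $\operatorname{colim}_J Dj\to\operatorname{colim}_I D$.

## 3. The proof

### Colimits of localizations

**Lemma 1.** *Let $\varepsilon\colon G\to D$ be a map of small diagrams $I\to\mathrm{Op}$. Suppose that each $\varepsilon_i$ is a localization at $V_i$. Then $\operatorname{colim}\varepsilon$ is a localization at the union of the images of the $V_i$ in $\operatorname{colim}G$.*

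*Proof.* The functor $\mathrm{Map}([1],\mathrm{Alg}(-,P))\simeq\mathrm{Map}(-,P^{[1]})$ sends colimits to limits. So does $\mathrm{Alg}(-,P)$, because $\mathrm{Map}([1],-)\colon\mathrm{Cat}_\infty\to\mathcal S$ is conservative and preserves limits.

Hence $(\operatorname{colim}\varepsilon)^*$ is the limit of the fully faithful functors $\varepsilon_i^*$. Such a limit is fully faithful. An object lies in its essential image exactly when its $i$-th projection lies in the essential image of $\varepsilon_i^*$ for every $i$. ∎

### Comma operads

For $y\colon T\to\mathcal O$, define
$$C_y\subset \mathcal O^{[1]}\times_{\mathrm{ev}_1,\,\mathcal O,\,y}T$$
to be the full suboperad on the colours $(w\colon c\to y(e),\ e)$ with $w\in\mathcal W$. By (A), an object of $\mathrm{Alg}(A,C_y)$ is a triple
$$\bigl(x\colon A\to\mathcal O,\quad u\colon A\to T,\quad \alpha\colon x\Rightarrow yu\ \text{ in }E(A)\bigr).\tag{1}$$
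A morphism $(x,u,\alpha)\to(x',u',\alpha')$ consists of transformations $\xi\colon x\Rightarrow x'$ and $\nu\colon u\Rightarrow u'$ together with a homotopy $\alpha'\circ\xi\simeq y\nu\circ\alpha$.

Write $(q_y,r_y,\gamma_y)$ for the triple corresponding to $\mathrm{id}_{C_y}$. Thus $q_y\colon C_y\to\mathcal O$ and $r_y\colon C_y\to T$ are the projections, and the component of $\gamma_y$ at the colour $(w,e)$ is $w$.

**Lemma 2.** *The map $r_y\colon C_y\to T$ is a localization at a collection $V_y$ whose image under $q_y$ is the collection of components of $\gamma_y$.*

*Proof.* Drop the subscript $y$ from $q,r,\gamma$. The triple $(y,\mathrm{id}_T,\mathrm{id}_y)$ defines a map $s\colon T\to C_y$ with $rs\simeq\mathrm{id}_T$. The pair $(\gamma,\mathrm{id}_r)$, with the identity homotopy of $\gamma$, defines a transformation
$$\theta\colon\ \mathrm{id}_{C_y}=(q,r,\gamma)\ \Longrightarrow\ (yr,r,\mathrm{id}_{yr})=sr .$$
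By construction, $q\theta\simeq\gamma$ and $r\theta\simeq\mathrm{id}_r$. Let $V_y$ be the collection of components of $\theta$.

For any $P$, let $\mathcal A\subset\mathrm{Alg}(C_y,P)$ be the full subcategory of maps $g$ that invert $V_y$, that is, those for which $g\theta$ is invertible. Since $r\theta$ is invertible, $r^*$ takes values in $\mathcal A$. We have $s^*r^*\simeq\mathrm{id}$. Moreover, $\theta$ induces a transformation $\mathrm{id}\Rightarrow r^*s^*$ with components $g\theta$, which is invertible on $\mathcal A$. So $r^*$ is an equivalence onto $\mathcal A$. ∎

### The comparison map as a colimit

Let $\mathcal E\to\mathrm{Op}$ be the cartesian fibration classified by $A\mapsto E(A)$. Its objects are pairs $(A,\ x\colon A\to\mathcal O)$. A morphism $(A,x)\to(B,y)$ is a pair
$$\bigl(u\colon A\to B,\quad \alpha\colon x\Rightarrow yu\ \text{ in }E(A)\bigr).\tag{2}$$
The core of $E(A)$ is $\mathrm{Map}(A,\mathcal O)$, so the morphisms with $\alpha$ invertible form the wide subcategory $\mathrm{Op}_{/\mathcal O}\subset\mathcal E$. Restricting this inclusion to trees gives a functor of small ∞-categories
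$$j\colon\ J=\Omega_{/\mathcal O}\longrightarrow I=\Omega\times_{\mathrm{Op}}\mathcal E .$$
Let $D\colon I\to\mathrm{Op}$ be the projection $D(T,y)=T$.

**Proposition 3.** *The map $\lambda$ is the colimit of a map of $I$-indexed diagrams whose component at $(T,y)$ is $r_y\colon C_y\to T$. The colimit legs on the source are the maps $q_y\colon C_y\to\mathcal O$.*

*Proof.* Let $F\colon\Omega^{\mathrm{op}}\to\mathrm{Cat}_\infty$ be any functor, with cartesian fibration $\int F\to\Omega$. The presheaf $NP$ takes values in spaces and classifies the right fibration $\Omega_{/P}\to\Omega$. Therefore
$$\mathrm{Map}(\mathbb O|F|,P)\simeq\mathrm{Map}(|F|,NP)\simeq\mathrm{Map}(F,NP)\simeq\mathrm{Map}_{/\Omega}\Bigl({\textstyle\int} F,\ \Omega_{/P}\Bigr).$$
The last term is the space of cocones from $\int F\to\Omega\subset\mathrm{Op}$ to $P$. So $\mathbb O|F|$ is the colimit of that diagram, naturally in $F$. We use two instances of this.

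- For $F=NA$, it says that every ∞-operad $A\simeq\mathbb ONA$ is the colimit of the trees over it.
- For the inclusion $N\mathcal O\to E|_{\Omega^{\mathrm{op}}}$, it says that $\lambda$ is the canonical map $\operatorname{colim}_J Dj\to\operatorname{colim}_I D$.

By (B), then, $\lambda$ is the colimit of the counit $\varepsilon\colon G\to D$, where $G$ is the left Kan extension of $Dj$ along $j$.

It remains to compute $G(T,y)$. Composition with the morphism $(r_y,\gamma_y)\colon(C_y,q_y)\to(T,y)$ of $\mathcal E$ gives a map
$$\mathrm{Map}_{\mathrm{Op}_{/\mathcal O}}\bigl((S,x),(C_y,q_y)\bigr)\longrightarrow\mathrm{Map}_{\mathcal E}\bigl((S,x),(T,y)\bigr),\qquad k\mapsto(r_yk,\gamma_yk).$$
This map is an equivalence: by (1) and (2), it is the identity of the space of pairs $(u,\alpha)$. Hence composition with $(r_y,\gamma_y)$ is an equivalence
$$\Omega_{/C_y}\xrightarrow{\ \simeq\ } j{\downarrow}(T,y)$$
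of right fibrations over $J$. It follows that
$$G(T,y)\simeq\operatorname*{colim}_{(k\colon S\to C_y)\,\in\,\Omega_{/C_y}}S\ \simeq\ C_y .$$
By (B), the counit is induced by the cocone $k\mapsto r_yk$, so it is $r_y$. Likewise, the leg to $\mathcal O$ is induced by the cocone $k\mapsto q_yk$, so it is $q_y$. ∎

### Proof of the Theorem

By Proposition 3 and Lemmas 1 and 2, $\lambda$ is a localization at the collection of all components of all the transformations $\gamma_y$. These components lie in $\mathcal W$ by the definition of $C_y$. Conversely, every $w\colon c\to d$ in $\mathcal W$ is a component of $\gamma_y$ for the map $y\colon\eta\to\mathcal O$ that picks out $d$. So the collection is exactly $\mathcal W$. ∎

**Remark.** The proof uses only two properties of the small full subcategory $\Omega\subset\mathrm{Op}$: its nerve functor is fully faithful, and it contains $\eta$. The theorem therefore holds for every small dense full subcategory of $\mathrm{Op}$ containing $\eta$. With $(\mathrm{Cat}_\infty,\Delta,[0])$ in place of $(\mathrm{Op},\Omega,\eta)$, the same argument proves Mazel-Gee's theorem.

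## Appendix. Arrow operads

The operad $B^{[1]}$ in (A) is the usual internal hom from $[1]$ to $B$. We recall a direct construction in Lurie's model, which shows that no tensor product is needed. Put
$$(B^{[1]})^\otimes=\mathrm{Fun}([1],B^\otimes)\times_{\mathrm{Fun}([1],\mathrm{Fin}_*)}\mathrm{Fin}_* .$$
Its fibre over $\langle n\rangle$ is $\mathrm{Fun}([1],B^\otimes_{\langle n\rangle})\simeq\mathrm{Fun}([1],B^\otimes_{\langle 1\rangle})^n$. The space of maps over $\varphi$ from $X_0\to X_1$ to $Y_0\to Y_1$ is
$$\mathrm{Map}^\varphi(X_0,Y_0)\times_{\mathrm{Map}^\varphi(X_0,Y_1)}\mathrm{Map}^\varphi(X_1,Y_1).$$

If $\varphi$ is inert, inert lifts at $X_0$ and $X_1$ extend to a square, which is cocartesian by this formula. The formula also shows that the product decomposition of mapping spaces is inherited from $B^\otimes$. This verifies the axioms of an ∞-operad [HA, Definition 2.1.1.10]. A morphism is inert exactly when both of its ends are, so $\mathrm{Alg}(A,B^{[1]})=\mathrm{Fun}([1],\mathrm{Alg}(A,B))$.

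Finally, $\mathrm{ev}_1$ is a categorical fibration, so the pullback used to define $C_y$ can be formed in simplicial sets. A morphism of this pullback is inert exactly when both of its projections are. Hence $\mathrm{Alg}(A,-)$ preserves the pullback, which gives (1).
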